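\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Optimal bounds for coherent systems]{Optimal bounds for irreducibility
and smoothness of moduli of coherent systems of type $(n,d,n+1)$ on Petri curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhosle, Brambila-Paz and Newstead proved that the moduli space of
$\alpha$-stable coherent systems of type $(n,d,n+1)$ on a Petri curve of genus
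$g$ is smooth and irreducible when its expected dimension is positive and
$\alpha$ exceeds the top critical value $\alpha_l$. We show that it stays
irreducible, normal and of the expected dimension down to an explicit bound
which is at most $\alpha_l/(n+1)$ and less than $(n-1)g/2$. For $g\ge4n+3$
this bound is optimal up to slope about $(g-n)/2$: below it there are extra
components on suitable Petri curves, already in rank $3$. For $g\ge2n^2$ we
find the optimal bound for all degrees outside explicit intervals. For $n\ge4$
and $g\ge4n+3$ we find the optimal bound for smoothness, in every degree and on
every Petri curve.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth complex projective curve of genus $g\ge2$ with canonical
bundle $K$. A coherent system $(E,V)$ of type $(n,d,k)$ consists of a vector
bundle $E$ of rank $n$ and degree $d$ and a $k$-dimensional space $V$ of
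sections of $E$. For each $\alpha>0$ there is a moduli space of $\alpha$-stable
coherent systems (see \cite{BGMN}). We take $k=n+1$, denote this space by
$G(\alpha)$, and write $G_L$ for $G(\alpha)$ with $\alpha\gg0$. The expected
dimension is
$$\beta=g-(n+1)(n-d+g).$$
The curve is a \emph{Petri curve} if
$H^0(L)\otimes H^0(K\otimes L^*)\to H^0(K)$ is injective for all line bundles
$L$. On such a curve the least degree of a line bundle with $j+1$ independent
sections is
$$\gamma_j=g+j-\left[\frac g{j+1}\right].$$

Put $\alpha_l=(n-1)d-n\gamma_{n-1}$. The main theorem of Bhosle, Brambila-Paz
and Newstead \cite[Theorem 3.1]{BBN1} says that, on a Petri curve and for
$\alpha>\max\{0,\alpha_l\}$, the space $G(\alpha)$ equals $G_L$, is non-empty
exactly when $\beta\ge0$, and is smooth and irreducible of dimension $\beta$
when $\beta>0$. The equality $G(\alpha)=G_L$ fails below $\alpha_l$, but one
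can ask how far the other conclusions extend.

Irreducibility is known in the next chamber \cite[Theorem 5.6]{BBN1}, and for
all $\alpha$ when $n=2$ \cite{BGMN}, $d\le g+n$ \cite{BP} or $d\le2n$
\cite{BGMMN}. Later work has concentrated on non-emptiness and Butler's
conjecture. On a general curve, the general element of $G_L$ is
$\alpha$-stable for all $\alpha>0$ \cite{BBN2}, and its bundle is stable if
$g\ge3$ \cite{FL}. Brambila-Paz and Newstead \cite{BN} deduce that the locus of
\emph{generated} systems is smooth and irreducible for small $\alpha$. These
results describe one component of $G(\alpha)$. Here we study whether there are
others.

Let $n\ge3$. For $t\ge2$ write $r_t=n+1-t$, and set
\begin{gather*}
\delta_2=\min\big(\{\gamma_{2n-2}\}\cup
\{\gamma_a+\gamma_b: a,b\ge1,\ a+b=n-1\}\big),\qquad
\delta_t=\gamma_{tr_t}\quad(t\ge3),\\
\alpha^{(t)}=\frac{r_td-n\delta_t}{(t-1)(n+1)},\qquad
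d^{(t)}=n(g-1)-\frac nt(\delta_t-n-2),\\
\alpha_*=\min\{\alpha^{(2)},\,ng-d\}.
\end{gather*}
If $g\ge4n+3$, then simply $\delta_2=\gamma_{2n-2}$.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Let $X$ be a Petri curve and
$\alpha>\max\{0,\alpha_*\}$. Then
\begin{enumerate}
\item $G(\alpha)\ne\emptyset$ if and only if $\beta\ge0$;
\item if $\beta>0$, $G(\alpha)$ is an irreducible normal local complete
intersection of dimension $\beta$;
\item if $\beta>0$, the complement of $G(\alpha)\cap G_L$ in $G(\alpha)$ has
codimension at least $2$; in particular $G(\alpha)$ is birational to $G_L$ and
its general element is generated.
\end{enumerate}}

Since $\delta_2\ge\gamma_{n-1}$, we have $\alpha_*\le\alpha_l/(n+1)$. Taking a
weighted mean of $\alpha^{(2)}$ and $ng-d$ gives
$\alpha_*\le\frac12((n-1)g-\delta_2)$. Thus $\alpha_*$ is bounded above
independently of $d$, whereas $\alpha_l$ grows linearly with $d$.

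One would like irreducibility for all $\alpha>0$. This is false in every rank
$n\ge3$, and the next theorem locates the point at which it fails.

\medskip
\noindent\textbf{Theorem \ref{sharp}.} \emph{Let $\beta>0$ and $\alpha>0$, and
suppose that either
\begin{itemize}
\item[(a)] $t=2$ and $g\ge4n+3$, or
\item[(b)] $3\le t\le n-2$, $g\ge2n^2$ and $d\ge ng-\frac{(n-3)g}{t-1}$.
\end{itemize}
\begin{enumerate}
\item If $\alpha\ge\alpha^{(t)}$, the conclusions of Theorem \ref{main} hold on
every Petri curve of genus $g$.
\item There is a Petri curve of genus $g$ on which, for all
$\alpha<\alpha^{(t)}$, $G(\alpha)$ contains a family of dimension
$\beta+t(d^{(t)}-d)$ of systems which are not generically generated.
\item If $d\le d^{(t)}$, then $G(\alpha)$ is irreducible on every Petri curve
of genus $g$ if and only if $\alpha\ge\alpha^{(t)}$.
\end{enumerate}}

For example, let $g=15$, $n=3$ and $d=25$, so that $\beta=43$ and
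$\alpha_l=14$. Then $G(\alpha)$ is irreducible for $\alpha\ge\frac12$ on every
Petri curve. On some Petri curve it has dimension at least $44$ for all
$\alpha<\frac12$.

Smoothness has a different threshold, which is the same for all Petri curves.

\medskip
\noindent\textbf{Theorem \ref{smooth}.} \emph{Let $X$ be a Petri curve,
$n\ge4$, $g\ge4n+3$ and $\beta>0$. Put
$$\alpha_{\rm sm}=\max\left\{\alpha_l-n\max\{0,d-2g+2\},\
\tfrac12\big((n-2)d-n\gamma_{n-2}\big)\right\}.$$
Then $G(\alpha)$ is smooth and irreducible of dimension $\beta$ for
$\alpha>\max\{0,\alpha_{\rm sm}\}$. If $\alpha_{\rm sm}>0$, then $G(\alpha)$ is
singular for $\alpha$ slightly less than $\alpha_{\rm sm}$.}

\medskip
The answer for irreducibility is not complete. Some intervals of degrees are
left undecided (Remark \ref{gaps}), and we do not claim that the bounds are
optimal when $g<4n+3$ or when $X$ is general in moduli.

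Section \ref{prelim} contains degree estimates for generated systems. In
section \ref{strat} we stratify $G(\alpha)$ by the image of the evaluation map
and bound the dimensions of the strata, using the Petri condition only for line
bundles. Theorem \ref{main} follows in section \ref{irr}. The special Petri
curves are constructed in section \ref{k3}. The idea of restricting a
Lazarsfeld--Mukai bundle to a curve in another linear system on a K3 surface of
Picard number $2$ comes from work on Mercat's conjecture by Farkas and Ortega
\cite{FO} and by Lange and Newstead. Lelli-Chiesa \cite{LC} proved the Petri
property for such curves in genus $11$; see also \cite{Sh} for Brill--Noether
generality on K3 surfaces. Our proof of the Petri property extends that of
Lazarsfeld \cite{La}. Theorems \ref{sharp} and \ref{smooth} are proved in
sections \ref{opt} and \ref{sm}, and section \ref{bn} gives an application to
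Brill--Noether loci.

Throughout, $n\ge3$ and, except in section \ref{k3}, $X$ is a Petri curve of
genus $g\ge2$.

\section{Preliminaries}\label{prelim}

A coherent system of type $(r,e,k)$ has \emph{$\alpha$-slope}
$\mu_\alpha=(e+\alpha k)/r$ and \emph{excess} $k-r$. It is
\emph{$\alpha$-stable} if all proper subsystems have smaller $\alpha$-slope. It
is \emph{generated} (resp.\ \emph{generically generated}) if its evaluation map
is surjective (resp.\ has torsion cokernel). Put
$$\tau=\frac{d+\alpha}n.$$
If $(E,V)$ has type $(n,d,n+1)$ and $(G,W)$ has type $(r,e,r+s)$, then
\begin{equation}\label{slope}
\mu_\alpha(G,W)-\mu_\alpha(E,V)=\frac{e+s\alpha}r-\tau .
\end{equation}
We also have the following equivalences, and their analogues with strict
inequalities:
\begin{equation}\label{equiv}
\alpha\ge\alpha^{(t)}\iff\delta_t+t\alpha\ge r_t\tau,\qquad
\alpha\ge ng-d\iff\tau\ge g.
\end{equation}

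If a line bundle $L$ has $h^0(L)\ge j+1$, then
$\deg L\ge\gamma_j\ge j+\frac{jg}{j+1}$ and $h^1(L)\le\frac g{j+1}$. The
variety $G^j_e$ of linear series has dimension $g+(j+1)(e-g-j)$ if
$e\ge\gamma_j$ \cite{ACGH}. The sequence $\gamma_j$ is strictly increasing,
while $\gamma_j/j$ is non-increasing \cite[Lemma 3.4]{BBN1}. We shall use the
following known results.

\begin{proposition}\label{known}\
\begin{enumerate}
\item Every component of $G(\alpha)$ has dimension at least $\beta$. The space
is smooth of dimension $\beta$ at $(E,V)$ if and only if
$\Hom(E,N\otimes K)=0$, where $N=\ker(V\otimes\cO\to E)$
\cite[section 3]{BGMN}.
\item $(E,V)\in G_L$ if and only if the image $E'$ of $V\otimes\cO\to E$ has
rank $n$ and $H^0(E'^*)=0$. If $\beta\ge0$, then $G_L\ne\emptyset$. If
$\beta>0$, then $G_L$ is smooth and irreducible of dimension $\beta$ and its
general element is generated. For $\alpha>\max\{0,\alpha_l\}$ we have
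$G(\alpha)=G_L$ \cite[Theorem 3.1]{BBN1}.
\item If $\beta<0$, then $G(\alpha)=\emptyset$ for all $\alpha$
\cite[Theorem 1]{BP}.
\item If $\beta>0$ and $g\ge2n$, the general $(E,V)\in G_L$ has $E$ stable and
is $\alpha$-stable for all $\alpha>0$
\cite[Proposition 6.3, Theorems 7.2, 7.3]{BBN1}, \cite[Theorem 6.1]{BBN2}.
\end{enumerate}
\end{proposition}

The stack of coherent systems is locally the zero locus, of expected dimension
$\beta-1$, of a section of a vector bundle on a Grassmann bundle over the smooth
stack of vector bundles. Its $\alpha$-stable part is a $\mathbb C^*$-gerbe over
$G(\alpha)$. Hence $G(\alpha)$ is a local complete intersection whenever it has
dimension $\beta$.

\begin{definition}
A coherent system $(G,W)$ is \emph{essential} if it is generated, $G\ne0$ and
$H^0(G^*)=0$. It is \emph{primitive} if moreover
$\dim(W\cap H^0(G_1))\le\rk G_1$ for every subbundle $G_1\ne G$.
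\end{definition}

Non-zero quotients of an essential system are essential. So is $(G,W_0)$ for a
general subspace $W_0\subset W$ of any dimension greater than $\rk G$. If
$(G,W)$ is essential of type $(r,e,r+s)$ and $N=\ker(W\otimes\cO\to G)$, then
$s\ge1$ and the \emph{dual span} $(N^*,W^*)$ is essential of type $(s,e,r+s)$.

\begin{lemma}\label{coh}
Let $(G,W)$ be essential of type $(r,e,r+s)$. Put $L=\det G$ and
$\eta=h^1(L)$. Then
\begin{enumerate}
\item $e\ge\max\{\gamma_r,\gamma_s\}$,
$\eta\le\min\{\frac g{r+1},\frac g{s+1}\}$ and $e-g-r\ge-\eta$;
\item $H^1(G\otimes L)=0$ and $h^1(G)\le(r-1)g+\eta$;
\item $h^1(N^*)\le(s-1)g+\eta$ and $h^1(N^*\otimes G)\le(r-1)h^1(N^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
General subspaces of $W$ of dimensions $r+1$ and $r-1$ give exact sequences
$$0\to G^*\to W_0^*\otimes\cO\to L\to0,\qquad 0\to\cO^{r-1}\to G\to L\to0.$$
The first shows that $W_0^*\subset H^0(L)$. The same applies to the dual span,
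so $h^0(L)\ge\max\{r,s\}+1$, which gives (1). It also identifies
$H^1(G\otimes L)^*$ with the kernel of
$W_0^*\otimes H^0(K\otimes L^*)\to H^0(K)$, which is zero. The second sequence
gives the rest of (2). For (3), apply (2) to the dual span and tensor the second
sequence by $N^*$.
\end{proof}

The first part of the next lemma is the argument of Paranjape and Ramanan
\cite[Lemma 3.9]{PR}.

\begin{lemma}\label{deg}
Let $(G,W)$ be essential of type $(r,e,r+s)$ with $s\ge2$.
\begin{enumerate}
\item If it is primitive, then $e\ge\gamma_{rs}$.
\item If it is not primitive and $s=2$, then $e\ge\gamma_a+\gamma_b$ for some
$a,b\ge1$ with $a+b=r$.
\item If it is not primitive and $s\ge3$, then $e\ge\gamma_1+\gamma_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the kernel of $\bigwedge^rW\to H^0(\det G)$ contains no non-zero
decomposable vector. The Grassmannian has dimension $rs$, so
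$h^0(\det G)\ge rs+1$.

Otherwise there is a subsystem $(G_1,W\cap H^0(G_1))$ of excess $s_1\ge1$ with
$G_1\ne G$, and we may take it to be generically generated. The quotient
$(G_2,W_2)$ is essential of excess $s_2=s-s_1\ge1$.

If $s=2$, then $s_2=1$, so $W_2^*\subset W^*$ generates a subsheaf of $N^*$ of
rank $1$. Its saturation $A$ has $\dim(W^*\cap H^0(A))=a+1\ge2$. The quotient
system on $N^*/A$ is essential, so has $b+1\ge2$ sections, where $a+b=r$. This
proves (2).

In general, removing trivial summands from the subsheaf generated by
$W\cap H^0(G_1)$ leaves an essential system of excess $s_1$. Lemma
\ref{coh}(1) gives $e\ge\gamma_{s_1}+\gamma_{s_2}$, and (3) follows.
\end{proof}

\begin{lemma}\label{min}
Suppose that $t=2$, or that $3\le t\le n-2$ and $g\ge2n^2$.
\begin{enumerate}
\item An essential system of type $(r,e,r+s)$ with $r\le r_t$ and $s\ge t$ has
$e/r\ge\delta_t/r_t$.
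\item If $g\ge4n+3$, then $\delta_t=\gamma_{tr_t}$, and every essential system
$(G,W)$ of type $(r_t,\delta_t,n+1)$ is primitive and $\alpha$-stable for all
$\alpha>0$, with $G$ semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge3$ we have
\begin{equation}\label{num}
\gamma_1+\gamma_2\ge\frac{7g}6+3>g+\frac{(n+1)^2}4\ge\delta_t .
\end{equation}

(1) We may assume that $s=t$. If $e\ge\gamma_{rt}$, use
$\gamma_{rt}/r\ge\gamma_{tr_t}/r_t$. By Lemma \ref{deg} and (\ref{num}), the
only other case is $t=2$, $e\ge\gamma_a+\gamma_b$, $a+b=r$, $a\le b$. Put
$b'=n-1-a\ge b$. Since $\gamma_a/a\ge\gamma_b/b\ge\gamma_{b'}/b'$, we have
$$\frac{\gamma_a+\gamma_b}{a+b}\ge\frac{\gamma_a+\gamma_{b'}}{a+b'}
\ge\frac{\delta_2}{n-1}.$$

(2) For $a+b=n-1$,
$$\gamma_a+\gamma_b-\gamma_{2n-2}\ge
g\left(1-\frac1{a+1}-\frac1{b+1}\right)+\left[\frac g{2n-1}\right]-(n-1).$$
The right side is at least $[g/5]-2$ for $n=3$, at least $g/6-1$ for $n=4$, and
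at least $g/4-n+1$ for $n\ge5$. It is therefore positive. Together with
(\ref{num}) and Lemma \ref{deg}, this shows that $\delta_t=\gamma_{tr_t}$ and
that $(G,W)$ is primitive. Its non-zero quotients then have excess at least
$t$, so $G$ is semistable by (1). Semistability and primitivity imply
$\alpha$-stability.
\end{proof}

\section{A stratification of $G(\alpha)$}\label{strat}

Let $(E,V)\in G(\alpha)$, and let $E'$ and $N$ be the image and kernel of the
evaluation map. As in \cite{BP,BBN1}, we can write
$$(E',V)\cong(G,W)\oplus(\cO,H^0(\cO))^{u}$$
with $(G,W)$ essential. The subsystem $(G,W)$ is uniquely determined, and we
call it the \emph{core}. Denote its type by $(r,e,r+s)$. Its evaluation map has
kernel $N$, and
$$r+s+u=n+1,\qquad \rk(E/E')=s-1 .$$
So $(E,V)$ is generically generated if and only if $s=1$, and lies in $G_L$ if
and only if $r=n$. If $r<n$, then $\alpha$-stability gives
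\begin{equation}\label{core}
e+s\alpha<r\tau .
\end{equation}

Put $L=\det G$, $\eta=h^1(L)$ and $h=h^1(N^*)-(s-1)g$, so that $h\le\eta$. We
divide $G(\alpha)$ into finitely many locally closed \emph{strata}, on each of
which $r$, $e$, $s$, $\eta$, $h$ and $h^1(N^*\otimes G)$ are constant. For a
stratum $\Sigma$, write
$$c=\beta-\dim\Sigma,\qquad\theta=sd-(s-1)ng.$$

\begin{proposition}\label{dim}
Every stratum satisfies
\begin{equation}\label{c1}
c\ge s(d-e)+(n-r)(e-r-sg)+(s-1)(r+s)-h^1(N^*\otimes G)
\end{equation}
and
\begin{equation}\label{c2}
c\ge\theta-e+u(e-g-r)-(r-1)h+s(s-1).
\end{equation}
\end{proposition}

\begin{proof}
We count dimensions of stacks. Cores are points of a Quot scheme of
$W\otimes\cO$, taken modulo $GL(W)$. So they contribute at most
$$h^0(N^*\otimes G)-(r+s)^2=(r+s)e-rs(g-1)+h^1(N^*\otimes G)-(r+s)^2.$$
The core determines $(E',V)$, whose automorphism group has dimension larger by
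$u^2+u(r+s)=u(n+1)$. This step contributes $-u(n+1)$.

Finally $E$ is an extension by $E'$ of a coherent sheaf $Q$ of rank $s-1$ and
degree $d-e$. The stack of such sheaves has dimension $-\chi(Q,Q)$. For fixed
$Q$, the stack of extensions has dimension $-\chi(Q,E')$. These contribute
\begin{equation}\label{chi}
-\chi(Q,E)=n(d-e)-(s-1)d+n(s-1)(g-1).
\end{equation}
The sum of the three contributions is at least $\dim\Sigma-1$. Subtracting it
from $\beta-1=(n+1)d-n(g-1)-(n+1)^2$ gives (\ref{c1}). Now (\ref{c2}) follows
from Lemma \ref{coh}(3) and $n-r=u+s-1$.
\end{proof}

\begin{proposition}\label{strata}\
\begin{enumerate}
\item Every stratum with $s=1$ and $r<n$ has $c\ge2$.
\item If $t$ is as in Lemma \ref{min} and $\alpha\ge\alpha^{(t)}$, there are no
strata with $s\ge t$.
\item If $\alpha\ge ng-d$, every stratum with $s\ge2$ has $c\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
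(1) Here $N^*=L$, so $H^1(N^*\otimes G)=0$ and (\ref{c1}) gives
$c\ge d-e-(n-r)\eta$. By (\ref{core}), $d-e>(n-r)\tau$ and
$\tau>e/r\ge1+\frac g{r+1}\ge1+\eta$. Hence $c>n-r\ge1$.

(2) If $s\ge t$, then $r\le r_t$. By (\ref{core}) and Lemma \ref{min}(1),
$\tau>(\delta_t+t\alpha)/r_t$, contrary to (\ref{equiv}).

(3) Using $d=n\tau-\alpha$, (\ref{core}) and $\tau\ge g$, we get
$$\theta-e>(sn-r)\tau-(s-1)ng\ge(n-r)g\ge(u+1)g.$$
So (\ref{c2}) and Lemma \ref{coh}(1) give
$c>(u+1)g-(u+r-1)\eta+2\ge2$.
\end{proof}

\begin{corollary}\label{crit}
Suppose that $\beta>0$ and that the general element of $G_L$ is
$\alpha$-stable. Then the generically generated systems form an irreducible open
subset of $G(\alpha)$ of dimension $\beta$. If moreover $c\ge2$ for all strata
with $s\ge2$, then $G(\alpha)$ is an irreducible normal local complete
intersection, and the complement of $G(\alpha)\cap G_L$ has codimension at
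least $2$.
\end{corollary}

\begin{proof}
The open set $G(\alpha)\cap G_L$ is smooth and irreducible of dimension $\beta$,
and all components of $G(\alpha)$ have dimension at least $\beta$. Apply
Proposition \ref{strata}(1), and Serre's criterion for normality.
\end{proof}

\section{The moduli space for $\alpha>\alpha_*$}\label{irr}

\begin{theorem}\label{main}
Let $X$ be a Petri curve and $\alpha>\max\{0,\alpha_*\}$. Then
\begin{enumerate}
\item $G(\alpha)\ne\emptyset$ if and only if $\beta\ge0$;
\item if $\beta>0$, $G(\alpha)$ is an irreducible normal local complete
intersection of dimension $\beta$;
\item if $\beta>0$, the complement of $G(\alpha)\cap G_L$ in $G(\alpha)$ has
codimension at least $2$; in particular $G(\alpha)$ is birational to $G_L$ and
its general element is generated.
\end{enumerate}
\end{theorem}

It remains to check the first hypothesis of Corollary \ref{crit}, with no
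restriction on the genus.

\begin{lemma}\label{h1}
If $\beta>0$, the general $(E,V)\in G_L$ has $h^1(E)=\max\{0,ng+1-d\}$.
\end{lemma}

\begin{proof}
By Riemann--Roch this is the least possible value, so one example suffices. Let
$(E_0,V)$ be the dual span of a linear series in $G^n_{\gamma_n}$. We have
$\gamma_{2n}>\gamma_n$, and $\gamma_a+\gamma_b>g+n\ge\gamma_n$ when $a+b=n$.
So $h^0(E_0)=n+1$ by Lemma \ref{deg}, that is, $h^1(E_0)=ng+1-\gamma_n$.

Now enlarge $E_0$ by $d-\gamma_n$ successive general elementary transformations
of length $1$. Each lowers $h^1$ by $1$ as long as $h^1>0$. The result lies in
$G_L$ by Proposition \ref{known}(2).
\end{proof}

\begin{proposition}\label{gen}
If $d>g+n$ and $\alpha>\max\{0,\alpha_*\}$, the general $(E,V)\in G_L$ is
$\alpha$-stable.
\end{proposition}

\begin{proof}
The system $(E,V)$ is the dual span of a general $(L,V^*)\in G^n_d$, and $L$ is
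non-special. If $(E,V)$ is not $\alpha$-stable, it has an essential quotient
$(E_2,V_2)$ of type $(r,e,r+s)$ with $r<n$ and
\begin{equation}\label{dest}
e+s\alpha\le r\tau .
\end{equation}

Suppose that $s=1$. Then $L=L_2(Z)$, where $L_2=\det E_2$, the divisor $Z$ is
effective of degree $d-e$, and $V_2^*\subset V^*\cap H^0(L_2)$. Choose in turn
$(L_2,V_2^*)\in G^r_e$, $Z$ and $V^*$. This shows that such $(L,V^*)$ depend on
at most
$$g+(r+1)(e-g-r)+(d-e)+(n-r)(d-g-n)$$
parameters. This number equals $\beta-r(d-e)+(r+1)(n-r)$. By (\ref{dest}),
$d-e\ge(n-r)\tau$ and $r\tau>e\ge r+1$. So it is less than $\beta$, a
contradiction.

Suppose that $s\ge2$. By Lemma \ref{min}(1) and (\ref{equiv}), we have
$\alpha\le\alpha^{(2)}$. Hence $\alpha>j:=ng-d$. If $j<0$, then $H^1(E)=0$ by
Lemma \ref{h1}. The sections of $E$ then extend to all small deformations of
$E$, so $E$ is stable by generality. This contradicts (\ref{dest}), which
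implies $e/r<d/n$. If $j\ge0$, then $\tau=g+(\alpha-j)/n$ and
$$h^1(E_2)\ge rg+s-e\ge s+s\alpha-(\alpha-j)>j+1=h^1(E).$$
This is impossible, since $E_2$ is a quotient of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d\le g+n$, then $\alpha_l\le0$ and Proposition \ref{known}(2),(3) apply. If
$d>g+n$, then $\beta>0$, and we combine Propositions \ref{gen} and
\ref{strata}(2),(3) with Corollary \ref{crit}.
\end{proof}

\section{Petri curves on K3 surfaces}\label{k3}

In this section we show that the bound of Lemma \ref{deg}(1) is attained.

\begin{proposition}\label{exist}
Let $r,t\ge2$, $p=rt$ and $g\ge2p+2$. There is a Petri curve of genus $g$
carrying an essential coherent system of type $(r,\gamma_p,r+t)$.
\end{proposition}

The proof uses three lemmas. Put
$$q=\left[\frac g{p+1}\right]-1\ge1,\qquad m=g-p-q+1 .$$
Then $(p+1)(q+1)\le g$, that is, $m\ge pq+2$. For linear systems on K3 surfaces
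we refer to \cite{SD}.

\begin{lemma}\label{surf}
There is a K3 surface $S$ with
${\rm Pic}\,S=\mathbb ZD\oplus\mathbb ZD'$, where $D^2=2p-2$, $D'^2=2q-2$ and
$D\cdot D'=m$, such that $|D|$ has no base points and the multiplication map
\begin{equation}\label{mult}
H^0(D)\otimes H^0(D')\longrightarrow H^0(D+D')
\end{equation}
is injective.
\end{lemma}

\begin{proof}
We first work on a surface of Picard number $3$. Write $p=2k+1-\iota$ with
$\iota\in\{0,1\}$, so that $k\ge2$. Consider the even lattice with basis
$F,\Gamma,D'$ and
\begin{gather*}
F^2=0,\qquad F\cdot\Gamma=2,\qquad\Gamma^2=-2\iota,\\
D'^2=2q-2,\qquad D'\cdot F=q+1,\qquad D'\cdot\Gamma=b:=m-k(q+1).
\end{gather*}
Note that $b\ge2$. The class $D=\Gamma+kF$ has $D^2=2p-2$ and $D\cdot D'=m$.

Let $U=\mathbb ZF\oplus\mathbb Z\Gamma$ and $\Gamma'=\Gamma+\iota F$. The
orthogonal projection of a class $Z$ to $U\otimes\mathbb Q$ is
\begin{equation}\label{proj}
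\bar Z=\tfrac12(Z\cdot F)\Gamma'+\tfrac12(Z\cdot\Gamma)F .
\end{equation}
So $w=D'-\bar D'$ has $w^2\le2q-2-(q+1)b\le-4$, and the lattice has signature
$(1,2)$. By \cite[Corollary 2.9]{Mo} it is the Picard lattice of a K3 surface
$S_0$. After reflections and a change of sign, we may assume that $D$ is nef.

Let $R$ be a $(-2)$-curve. If $R\notin U$, then $R=\bar R+xw$ with $x$ a
non-zero integer. So $\bar R^2>0$ and $\bar R\cdot D\ge0$, whence $R\cdot F>0$
and $R\cdot\Gamma'>0$. If $R\in U$, then $\iota=1$ and $R=\pm\Gamma$, and
$D\cdot\Gamma>0$ forces $R=\Gamma$. It follows that $F$ and $\Gamma'$ are nef.
If $\iota=0$, then $\Gamma=\Gamma'$ is nef. If $\iota=1$, then $\Gamma$ is
effective and its components are $(-2)$-curves orthogonal to $\Gamma'$, so
$\Gamma$ is irreducible. In both cases (\ref{proj}) shows that $\bar R$ is nef
for every irreducible curve $R\notin U$.

The class $F$ defines an elliptic fibration $\pi:S_0\to\mathbb P^1$. Any
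elliptic curve in another class meets $F$ at least twice. Since
$D=\Gamma'+(k-\iota)F$ and $D\cdot F=2$, no elliptic curve has degree $1$ on
$D$. Hence $|D|$ has no base points. The rank $2$ bundle
$\mathcal A=\pi_*\cO(D)$ on $\mathbb P^1$ is then generically generated, hence
generated, and it has $p+1$ sections, hence degree $p-1$. Let $M_D$ be the
kernel of $H^0(D)\otimes\cO\to\cO(D)$. Factoring this map through
$\pi^*\mathcal A$ gives
$$0\to\cO(-F)^{p-1}\to M_D\to\cO((p-1)F-D)\to0 .$$
The kernel $H^0(M_D(D'))$ of (\ref{mult}) therefore vanishes provided that
$$Z_1=D'-F\quad\text{and}\quad Z_2=D'-D+(p-1)F$$
are not effective. We compute
\begin{align*}
Z_1^2&=-4,& Z_1\cdot F&=q+1,& Z_1\cdot\Gamma&=b-2,\\
Z_2^2&=2(pq-1-m)\le-6,& Z_2\cdot F&=q-1,& Z_2\cdot\Gamma&=b+2k.
\end{align*}
Thus each $Z=Z_i$ has the form $\bar Z+w$ with $\bar Z$ nef and $Z^2\le-4$. If
$Z$ were effective, it would have an irreducible component $R=\bar R+xw$ with
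$x\ne0$. As $\bar Z$ and $\bar R$ are nef,
$$\bar Z^2=\bar Z\cdot Z\ge\bar Z\cdot R=Z\cdot\bar R\ge R\cdot\bar R=\bar R^2.$$
Then $R^2\le\bar Z^2+w^2\le-4$, which is impossible. So $H^0(M_D(D'))=0$ on
$S_0$.

The classes $D,D'$ span a primitive sublattice. By the local Torelli theorem, a
very general small deformation $S$ of $(S_0,D,D')$ has this sublattice as its
Picard group. Since $H^1(D)=H^2(D)=0$, freeness of $|D|$ and the vanishing of
$H^0(M_D(D'))$ persist on $S$.
\end{proof}

Put $H=D+D'$. Then $H^2=2g-2$ and $H\cdot D=2p-2+m=\gamma_p$.

\begin{lemma}\label{dec}
All members of $|D|$ and $|D'|$ are integral. Every non-integral member of $|H|$
is the sum of a member of $|D|$ and a member of $|D'|$.
\end{lemma}

\begin{proof}
From $m\ge(p-1)(q-1)+6$ we get
\begin{equation}\label{disc}
m^2>16(p-1)(q-1)=4D^2D'^2 .
\end{equation}
The class $D'$ is effective by Riemann--Roch. Suppose that it is not nef. Then
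some $(-2)$-curve $R=xD+yD'$ has $a=R\cdot D\ge0$ and $a'=-R\cdot D'>0$. With
$\Delta=m^2-D^2D'^2$, we have
$$x\Delta=-(a'm+aD'^2),\qquad y\Delta=am+a'D^2.$$
So $x<0<y$, and $-2=xa-ya'$ gives $a+a'\le2$. Then $\Delta\le2m$, contradicting
$\Delta>3m^2/4$ and $m\ge6$. Hence $D'$ is nef.

It now suffices to show that an irreducible component $R$ of a member of $|H|$
has non-negative coefficients in the basis $D,D'$. Otherwise $R=xD_1-yD_2$ with
$x,y\ge1$ and $\{D_1,D_2\}=\{D,D'\}$. From $R\cdot D_1\ge0$ and
$(H-R)\cdot D_2\ge0$ we get
$$ym\le xD_1^2,\qquad(x-1)m\le(y+1)D_2^2 .$$
For $x\ge2$ this contradicts (\ref{disc}). For $x=1$ the first inequality forces
$D_1=D$ and $q=y=1$. Then $R^2=2p-2-2m\le-6$, which is impossible.
\end{proof}

In particular $|D'|$ has no base points and $h^0(D')=q+1$. The general member of
$|H|$ is a smooth curve of genus $g$, and $h^0(H)=g+1$.

Let $C\subset S$ be a smooth curve and $A$ a line bundle on $C$ such that $A$
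and $K_C\otimes A^*$ are generated. The \emph{Lazarsfeld--Mukai bundle} $\cE$ of
$(C,A)$ fits into exact sequences
\begin{gather}
0\to\cE^*\to H^0(A)\otimes\cO_S\to A\to0,\label{lm1}\\
0\to H^0(A)^*\otimes\cO_S\to\cE\to K_C\otimes A^*\to0.\label{lm2}
\end{gather}
It is generated, with $\det\cE=\cO(C)$ and $H^0(\cE^*)=0$. We use two results of
Lazarsfeld \cite{La} (see also \cite{Pa}). If $C$ is general in its linear
system, the Petri map of $A$ is injective whenever $\cE$ is simple. If moreover
all members of $|C|$ are integral, then $C$ is a Petri curve.

\begin{lemma}\label{petri}
The general $X\in|H|$ is a Petri curve.
\end{lemma}

\begin{proof}
Suppose not. Among the line bundles with non-injective Petri map, choose $A$
with $h^0(A)+h^1(A)$ maximal. Removing a base point from $A$ or from
$K\otimes A^*$ would preserve non-injectivity and increase this sum. So both
are generated, and the bundle $\cE$ of $(X,A)$ is not simple.

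Let $\cQ\ne0$ be a torsion-free quotient of $\cE$. It is generated and
$\Hom(\cQ,\cO)=0$. A general space $W$ of $\rk\cQ+1$ sections generates $\cQ$
outside a finite set, so we have an exact sequence
\begin{equation}\label{rel}
0\to(\det\cQ)^*\to W\otimes\cO\to\cQ\qquad\text{with}\quad
W^*\subset H^0(\det\cQ).
\end{equation}
In particular $c_1(\cQ)$ is effective and non-zero.

Let $\psi\ne0$ be a non-invertible endomorphism of $\cE$. Write $\cI$ for its
image and $\cQ$ for its cokernel modulo torsion. Both are non-zero torsion-free
quotients of $\cE$, and $H-c_1(\cI)-c_1(\cQ)$ is effective or zero. By Lemma
\ref{dec},
$$\{c_1(\cI),c_1(\cQ)\}=\{D,D'\}.$$

If $\cE$ is indecomposable, its endomorphism algebra is local and we can choose
$\psi$ with $\psi^2=0$. Then $\psi$ induces a surjection $\cQ\to\cI$. Wedging
with $\rk\cI-1$ general sections of $\cI$ gives a non-zero map
$\cQ\to\det\cI$, and so a non-zero element of $W^*\otimes H^0(\det\cI)$. By
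(\ref{rel}) this element lies in the kernel of (\ref{mult}), contradicting Lemma
\ref{surf}.

If $\cE$ is decomposable, take $\psi$ to be a projector. Then
$\cE=\cE_1\oplus\cE_2$ with determinants $\cO(D)$ and $\cO(D')$. The equation of
$X$ is the determinant of the first map in (\ref{lm2}). By Laplace expansion it
lies in the image of (\ref{mult}). This image has dimension
$(p+1)(q+1)<h^0(H)$, contradicting the generality of $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
A general $Y\in|D|$ is a Petri curve of genus $p=rt$. It carries a line bundle
$A$ with $h^0(A)=r$ and $h^1(A)=t$. Both $A$ and $K_Y\otimes A^*$ are generated,
since $h^0h^1\le p$ for all line bundles on $Y$. The bundle $\cE$ of $(Y,A)$ has
rank $r$ and $r+t$ sections.

Let $X\in|H|$ be general and $G=\cE|_X$. Then $\deg G=H\cdot D=\gamma_p>2p-2$.
Hence $A(-X)$ and $(K_Y\otimes A^*)(-X)$ have no sections. Restricting
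(\ref{lm1}) to $X$ shows that $H^0(G^*)=0$, and twisting (\ref{lm2}) shows that
$H^0(\cE(-X))=0$. So $(G,H^0(\cE))$ is essential of the required type.
\end{proof}

\section{The optimal bound for irreducibility}\label{opt}

\begin{theorem}\label{sharp}
Let $\beta>0$ and $\alpha>0$, and suppose that either
\begin{itemize}
\item[(a)] $t=2$ and $g\ge4n+3$, or
\item[(b)] $3\le t\le n-2$, $g\ge2n^2$ and $d\ge ng-\frac{(n-3)g}{t-1}$.
\end{itemize}
\begin{enumerate}
\item If $\alpha\ge\alpha^{(t)}$, the conclusions of Theorem \ref{main} hold on
every Petri curve of genus $g$.
\item There is a Petri curve of genus $g$ on which, for all
$\alpha<\alpha^{(t)}$, $G(\alpha)$ contains a family of dimension
$\beta+t(d^{(t)}-d)$ of systems which are not generically generated.
\item If $d\le d^{(t)}$, then $G(\alpha)$ is irreducible on every Petri curve
of genus $g$ if and only if $\alpha\ge\alpha^{(t)}$.
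\end{enumerate}
\end{theorem}

Note that in case (b) we have $n\ge5$ and
$\delta_t\le g+(n+1)^2/4\le6g/5$.

\begin{proposition}\label{steps}
In case {\rm(b)}, if $\alpha\ge\alpha^{(t)}$, every stratum with $s\ge2$ has
$c\ge2$.
\end{proposition}

\begin{proof}
By Proposition \ref{strata}(2), $s\le t-1$. The hypothesis on $d$ gives
$$\theta\ge3g+(n-3)g\,\frac{t-1-s}{t-1}.$$
So $\theta\ge3g$, and $\theta\ge3g+\frac{(n-3)g}{s+1}$ if $s\le t-2$. We apply
(\ref{c2}) in three cases.

\emph{Case 1: $u\ge1$.} Using $e-g-r\ge-\eta$, $h\le\eta$ and $r\le g/5$, we
get
$$c\ge\theta-\tfrac65g-(n-s-1)\eta+2 .$$
If $s\le t-2$, this is at least $2$ because $\eta\le\frac g{s+1}$. If $s=t-1$,
then $e\ge\gamma_s\ge sg/t$. So (\ref{core}) and (\ref{equiv}) give
$$r\tau>\frac st(g+t\alpha)\ge\frac23\cdot\frac56(\delta_t+t\alpha)
\ge\frac59r_t\tau .$$
Hence $(n-s-1)\eta<r_tg/r<\frac95g$, and again $c\ge2$.

\emph{Case 2: $u=0$ and all Harder--Narasimhan slopes of $N^*$ are at most
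$2g-2$.} These slopes are non-negative, as $N^*$ is generated. Clifford's
theorem \cite[Theorem 2.1]{BGN}, applied to each factor, gives
$h^0(N^*)\le e/2+s$. Equivalently, $e\le2(g-h)$. Since $r=n+1-s\ge4$,
$$c\ge\theta-2g-(r-3)h+2\ge\theta-3g+2\ge2 .$$

\emph{Case 3: $u=0$ and $N^*$ has a semistable subbundle of slope greater than
$2g-2$.} The quotient $J$ has $h^1(J)=h^1(N^*)$. It is zero, or underlies an
essential system of rank $j\le s-1$, in which case
$h^1(J)\le(j-1)g+\frac g{j+1}$ by Lemma \ref{coh}. Either way
$h\le-\frac{s-1}sg$. Also $e<rd/n$ by (\ref{core}). Therefore
$$c\ge(s-1)\left(\frac\theta s+\frac dn-g\right)+2 .$$
Since $\theta\ge0$, we have $d/n-g\ge-g/s$. As $\theta\ge g$, it follows that
$c\ge2$.
\end{proof}

\begin{lemma}\label{ext}
Let $G$ be a semistable bundle of rank $r\le g-1$ and degree $e$, and let $M$ be
a line bundle of degree $\ell>e/r$. Then the general extension
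$0\to G\to E\to M\to0$ is stable.
\end{lemma}

\begin{proof}
Let $E_1$ be a proper non-zero subbundle with $\mu(E_1)\ge\mu(E)$. Then
$E_1\not\subset G$, so its image in $M$ is $M(-Z)$ for an effective divisor $Z$
of some degree $z\ge0$. Let $G_2=G/(G\cap E_1)$ have rank $\rho\ge1$ and degree
$e_2$. The inequality $\mu(E/E_1)\le\mu(E)$ reads
\begin{equation}\label{bad}
(r+1)(e_2+z)\le\rho(e+\ell).
\end{equation}
As $e_2\ge\rho e/r$, there are finitely many possibilities for $(\rho,e_2,z)$.

The extension class lies in the kernel of the surjection
$$H^1(M^*\otimes G)\to H^1(M^*(Z)\otimes G_2),$$
whose target has dimension at least $\rho(g-1+\ell-z)-e_2$. By Popa and Roth
\cite[section 4]{PoR}, the quotients of $G$ of rank $\rho$ and degree $e_2$ form
a scheme of dimension at most $\rho(r-\rho)+r(e_2-e_{\min})$. Here
$e_{\min}\ge\rho e/r$ is the least degree of a quotient of rank $\rho$. So the
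pairs $(G_2,Z)$ depend on at most $\rho(r-\rho)+re_2-\rho e+z$ parameters. The
classes concerned therefore have codimension at least
$$\rho(g-1-r+\rho)+\big(\rho(e+\ell)-(r+1)(e_2+z)\big)+(r-\rho)z .$$
This is positive by (\ref{bad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Proposition \ref{known}(4), the first part of Corollary \ref{crit} applies
for every $\alpha>0$. So (1) follows from Propositions \ref{strata}(2) and
\ref{steps}.

(2) Put $r=r_t$ and $e=\delta_t$. By Proposition \ref{exist} and Lemma
\ref{min}(2), there is a Petri curve with a primitive system $(G,W)$ of type
$(r,e,n+1)$. The bundle $G$ is semistable, and $(G,W)$ has only scalar
automorphisms. Consider all extensions
\begin{equation}\label{fam}
0\to G\to E\to Q\to0,
\end{equation}
where $Q$ is a bundle of rank $t-1$ and degree $d-e$. They form an irreducible
family, and $Q$ is semistable for its general member. By (\ref{equiv}), the
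condition $\alpha<\alpha^{(t)}$ says that
\begin{equation}\label{Q}
\mu(Q)>\tau+\alpha=\mu_\alpha(E,W).
\end{equation}

We claim that the general $E$ is stable. For $t=2$ this is Lemma \ref{ext}. In
case (b), put $\ell=[e/r]+1$. Then
$$\ell\le\tfrac25g+1\le\tfrac12g\le\frac dn<\mu(Q).$$
Extend $G$ successively by $t-2$ line bundles of degree $\ell$, and then by one
of the remaining degree, which is at least $\ell$. All intermediate bundles have
slope less than $\ell$, so Lemma \ref{ext} applies at each step. This proves the
claim.

Take a general extension (\ref{fam}) and a proper non-zero subbundle
$E_1\subset E$. If $G\not\subset E_1$, primitivity gives
$\dim(W\cap H^0(E_1))\le\rk E_1$. Since $E$ is stable, $E_1$ does not
destabilise $(E,W)$. If $G\subset E_1$, then $\mu(E/E_1)\ge\mu(Q)$, and
(\ref{Q}) gives the same conclusion. So $(E,W)\in G(\alpha)$.

The system $(E,W)$ has core $(G,W)$. It is therefore not generically generated,
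and it determines the inclusion $G\to E$ up to a scalar. As in (\ref{chi}),
these systems form a subset of $G(\alpha)$ of dimension
$$-\chi(Q,E)=rd-ne+n(t-1)(g-1)=\beta+t(d^{(t)}-d).$$

(3) If $d\le d^{(t)}$, the family in (2) has dimension at least $\beta$. It is
disjoint from the non-empty open set of generically generated systems, which has
dimension $\beta$. So $G(\alpha)$ is reducible for $\alpha<\alpha^{(t)}$. The
converse is (1).
\end{proof}

\begin{remark}
Let $g\ge4n+3$ and $\beta>0$. By Proposition \ref{strata}(2) and Theorem
\ref{sharp}(2), all elements of $G(\alpha)$ are generically generated on every
Petri curve of genus $g$ if and only if $\alpha\ge\alpha^{(2)}$. This holds with
no upper bound on $d$.
\end{remark}

\begin{remark}\label{gaps}
Let $n\ge5$ and $g\ge2n^2$. Theorems \ref{main} and \ref{sharp} give the optimal
bound for irreducibility except when
$$d^{(t)}<d<ng-\frac{(n-3)g}t\quad(2\le t\le n-3)\qquad\text{or}\qquad
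d^{(n-2)}<d<ng .$$
We have $d^{(t)}\ge ng-ng/t-n^2$. So the $t$-th interval has length at most
$3g/t+n^2$, and the intervals with $t\ge\sqrt n$ lie within $g\sqrt n+n^2$ of
$ng$. In all, $O(g\sqrt n)$ of the degrees up to $ng$ are undecided, and none
above $ng$. To decide them one would need sharper bounds for the dimensions of
families of primitive systems on special Petri curves.
\end{remark}

\section{The optimal bound for smoothness}\label{sm}

\begin{theorem}\label{smooth}
Let $X$ be a Petri curve, $n\ge4$, $g\ge4n+3$ and $\beta>0$. Put
$$\alpha_{\rm sm}=\max\left\{\alpha_l-n\max\{0,d-2g+2\},\
\tfrac12\big((n-2)d-n\gamma_{n-2}\big)\right\}.$$
Then $G(\alpha)$ is smooth and irreducible of dimension $\beta$ for
$\alpha>\max\{0,\alpha_{\rm sm}\}$. If $\alpha_{\rm sm}>0$, then $G(\alpha)$ is
singular for $\alpha$ slightly less than $\alpha_{\rm sm}$.
\end{theorem}

\begin{proof}
Denote the two terms in the maximum by $\alpha'$ and $\alpha''$. Put
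$\gamma=\gamma_{n-2}$ and $\ell=\min\{d,2g-2\}-\gamma_{n-1}$. Then
$$\alpha\ge\alpha'\iff\tau\ge\ell,\qquad
\alpha\ge\alpha''\iff\gamma+\alpha\ge(n-2)\tau\iff2\tau\ge d-\gamma,$$
and likewise for strict inequalities. If $d>2g-2$, then $\ell\ge g-n+3$, so
\begin{equation}\label{ell}
(n-3)\ell\ge g-1,\qquad(n-1)\ell>2g-2 .
\end{equation}

\emph{Smoothness.} Let $\alpha>\max\{0,\alpha_{\rm sm}\}$. If $d\le2g-2$, then
$\alpha'=\alpha_l$ and $G(\alpha)=G_L$. Let $d>2g-2$. Since
$\delta_2=\gamma_{2n-2}\ge\gamma+n$ and $\gamma\le g+n-2$, we have
$$\delta_2+2\alpha-(n-1)\tau>\delta_2-2\gamma+(n-3)\tau>0 .$$
So $\alpha>\alpha^{(2)}$. Thus $G(\alpha)$ is irreducible and all strata have
$s=1$. By (\ref{core}), a core of rank $r\le n-2$ would give
$\tau>(\gamma+\alpha)/(n-2)$. Hence $r\ge n-1$.

Points with $r=n$ lie in $G_L$ and are smooth. Let $r=n-1$, so that $N=L^*$. By
Lemma \ref{coh}(2), any map $E\to K\otimes L^*$ vanishes on $G$. It therefore
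factors through the line bundle $M=E/\bar G$, where $\bar G$ is the saturation
of $G$. Applying $\alpha$-stability to $(\bar G,W)$ gives
$$\deg M>\tau>\ell\ge\deg(K\otimes L^*).$$
So the map is zero, and the point is smooth by Proposition \ref{known}(1).

\emph{Singular points.} Now let $\alpha=\alpha_{\rm sm}>0$. For $i=1$ or $2$, we
construct $\alpha$-stable systems $(G_1,W)$ and $(P,U)$ of types
$(n-i,d-i\tau,n-i+1)$ and $(i,i\tau,i)$ with the following properties: the
evaluation map of $(G_1,W)$ has kernel a line bundle $L^*$, that of $(P,U)$ is
injective, and $\Hom(P,K\otimes L^*)\ne0$.

This will suffice. Both systems have $\alpha$-slope $\tau+\alpha$, and we shall
have $\tau\ge2$. By \cite[section 3]{BGMN},
$$\dim{\rm Ext}^1((P,U),(G_1,W))\ge i\big((n-i)\tau-(n-i+1)\big)>0.$$
In a non-split extension $(E,V)$, the only proper subsystem violating
$\alpha$-stability is $(G_1,W)$. So $(E,V)$ is stable for slightly smaller
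values of the parameter. It is generically generated, so by Proposition
\ref{known}(4) and Corollary \ref{crit} the moduli space has dimension $\beta$
there. It has $N=L^*$ and $\Hom(E,N\otimes K)\ne0$, so it is a singular point.

Suppose first that $\alpha'>\alpha''$. Take $i=1$. Then $\tau=\ell$ is an
integer greater than $d/n>1$. Let $(G,W)$ be essential of type
$(n-1,\gamma_{n-1},n)$, with determinant $L$. Let $G_1\supset G$ be any bundle
of the same rank and of degree $d-\ell$. A quotient of $(G_1,W)$ of rank
$r\le n-2$ has degree at least $\gamma_r$ and positive excess. As
$\alpha>\alpha''$, it follows that $(G_1,W)$ is $\alpha$-stable. Since $L$ is
special, there is an effective divisor $Z$ of degree $\ell$ contained in a
member of $|K\otimes L^*|$. Take $P=\cO(Z)$ with its canonical section.

Suppose finally that $\alpha''\ge\alpha'$. As $\alpha''>0$ implies
$\alpha_l>\alpha''$, we have $d>2g-2$. Take $i=2$. Then $2\tau=d-\gamma$,
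$\tau\ge\ell$ and $\alpha=(n-2)\tau-\gamma$. Let $(G_1,W)$ be essential of type
$(n-2,\gamma,n-1)$, with determinant $L$. It is $\alpha$-stable by Lemma
\ref{coh}(1), applied to its quotients, and $h^1(L)\ge2$.

Choose a pencil $U\subset H^0(K\otimes L^*)$, and let $M$ be the line bundle
which it generates. Then $g/2<\deg M\le2g-2-\gamma$. Let $Z$ be a general
effective divisor of degree $2\tau$. Pushing out
$0\to M^*\to U\otimes\cO\to M\to0$ gives
$$0\to M^*(Z)\to P\to M\to0,\qquad U\otimes\cO\subset P .$$
A non-zero element of $U$ vanishes in $P$ only at points of $Z$ where it
vanishes in $M$. By the generality of $Z$, it spans a line subbundle of degree
at most $1<\tau$. Every line subbundle of $P$ has degree at most
$\max\{\deg M,2\tau-\deg M\}$. By (\ref{ell}), this is less than
$(n-1)\tau-\gamma=\tau+\alpha$. So $(P,U)$ is $\alpha$-stable, as required.
\end{proof}

\section{An application to Brill--Noether theory}\label{bn}

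Let $B(n,d,n+1)$ be the locus of stable bundles of rank $n$ and degree $d$ with
$h^0\ge n+1$.

\begin{corollary}
Suppose that $\beta>0$.
\begin{enumerate}
\item If $d\le\frac n{n-1}\delta_2$, then on every Petri curve $G(\alpha)$ is
irreducible for all $\alpha>0$, and $B(n,d,n+1)$ is irreducible if non-empty.
\item If $g\ge4n+3$ and $\frac n{n-1}\delta_2<d\le d^{(2)}$, then $B(n,d,n+1)$
is reducible on some Petri curve of genus $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Here $\alpha^{(2)}\le0$, so Theorem \ref{main} applies for all $\alpha>0$.
For small $\alpha$, $B(n,d,n+1)$ is the image of an open subset of $G(\alpha)$.

(2) Consider the general extension (\ref{fam}) with $t=2$. Since
$d\le n(g-1)$, we have $h^0(Q)=\max\{0,\chi(Q)\}\le h^1(G)$. The classes for
which a given non-zero section of $Q$ lifts to $E$ form the kernel of a
surjection $H^1(Q^*\otimes G)\to H^1(G)$. So in general no non-zero section
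lifts, and $H^0(E)=H^0(G)$. Thus $E$ determines the subbundle $G$.

We check that $H^0(G)=W$. Let $G_1\ne G$ be a subbundle with
$h^0(G_1)>\rk G_1$. It contains an essential system, of rank $a$ say, so
$\deg G_1\ge\gamma_a$. We may take $G_1$ to be its saturation. Then
$\delta_2\ge\gamma_a+\gamma_{n-1-a}$, which was excluded in the proof of Lemma
\ref{min}(2). So $(G,H^0(G))$ is primitive, and Lemma \ref{deg}(1) shows that
its excess is $2$.

Hence $B(n,d,n+1)$ contains a family of dimension at least $\beta$ of bundles
which are not generically generated. On the other hand, the generically
generated bundles with $h^0=n+1$ form an open subset. It is non-empty by
Proposition \ref{known}(4) and Lemma \ref{h1}, and has dimension $\beta$ by
Corollary \ref{crit}. So $B(n,d,n+1)$ is reducible.
\end{proof}

\end{document}
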